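\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gap}{\Delta_{\text{gap}}}
\newcommand{\Nup}{N_{\uparrow}}
\newcommand{\Ndown}{N_{\downarrow}}
\newcommand{\ssec}[1]{\medskip\emph{#1}.---}

\begin{document}

\title{Polynomial-Time Thermodynamics of a Finite Trapped Fermi Gas at Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo calculations of pairing in the unitary Fermi gas rely on empirical tests of convergence, both in the model space and in the sampling. Here we prove that the canonical free energy, heat capacity and condensate fraction of $N$ trapped, spin-balanced atoms with zero-range interactions can be computed to any accuracy $\varepsilon$ in a time polynomial in $N$, $1/\varepsilon$, the temperature and its inverse. The same holds for the energy-staggering pairing gap at any fixed $T/T_F$. Recent polynomial-time algorithms apply to lattice models in the grand-canonical ensemble. We go beyond them by proving that the lattice error decays as an $N$-independent power of the spacing with a prefactor polynomial in $N$, and that projection onto any balanced particle number has only polynomial cost.
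\end{abstract}

\maketitle

The two-species Fermi gas at infinite scattering length has no small parameter, and much of our quantitative knowledge of it comes from quantum Monte Carlo. Gilbreth and Alhassid~\cite{GA} calculated its pairing gap, condensate fraction and heat capacity for 20 trapped atoms in the canonical ensemble. Canonical algorithms have since become faster~\cite{GJA,Shen} and have been applied to the pseudogap problem in the uniform gas~\cite{Jensen20,RDB}, with continuum extrapolations for up to 114 atoms~\cite{Jensen24}. In these calculations the cutoff error and the equilibration time are estimated from the data. Neither is bounded as a function of the number of atoms.

Rigorous results have appeared only recently. Building on a counting theorem of Chen and Liu~\cite{CL}, Rayudu \emph{et al.}~\cite{RTPZ} obtained the grand-canonical partition function of the attractive Hubbard model in polynomial time. Yang \emph{et al.}~\cite{Yang26} obtained its lowest energy over all particle numbers. Two obstacles separate these results from the trapped unitary gas.

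The first is the continuum limit. A lattice algorithm remains efficient only if a polynomial number of sites suffices. The leading finite-range corrections are known from perturbative arguments~\cite{WC}. Stability of the zero-range gas was proved for one impurity in Ref.~\cite{MS} and for general particle numbers in Ref.~\cite{NM}, and a convergence rate is known for a regularized three-boson model~\cite{BCFT}. We know of no earlier bound for the unitary gas that is a power of the cutoff and polynomial in $N$. The second obstacle is particle-number projection. If the free energy is far from convex in $N$, the desired sector has exponentially small weight at every chemical potential.

Here we remove both obstacles. We consider $\Nup=\Ndown=n\ge2$ atoms, $N=2n$, and three quantities: (i) the energy-staggering gap $\Gap=E(n,n-1)-[E(n,n)+E(n-1,n-1)]/2$, where $E$ is the canonical thermal energy; (ii) the condensate fraction $\lambda_{\max}/n$, where $\lambda_{\max}$ is the largest eigenvalue of the $\uparrow\downarrow$ pair correlation matrix~\cite{Yang62,GA}; and (iii) the heat capacity $dE/dT$. Our main result is the following.

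\begin{quote}
\emph{There is a randomized classical algorithm that, given $n$, $T>0$ and $\varepsilon>0$, returns the free energy, energy, condensate fraction and heat capacity of the harmonically trapped zero-range unitary gas to within $\varepsilon$, with probability at least $3/4$. Its running time is polynomial in $N$, $T$, $1/T$, $1/\varepsilon$ and the length of the input. It returns $\Gap$ to the same accuracy at an additional cost factor $e^{CT_F/T}$, where $C$ is an absolute constant.}
\end{quote}

Thus all three quantities are computable in polynomial time down to $T=T_F/\ln N$, and (ii) and (iii) at any polynomially small temperature. The result is a proof of complexity, and we report no simulations.

\ssec{Hamiltonian and model space}We use units $\hbar=2m=k_B=1$ and the trap potential $|x|^2$, so that $T_F=2(3N)^{1/3}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. On the lattice $b\mathbb Z^3$ the untrapped Hamiltonian at unitarity is~\cite{Burovski,WC}
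\begin{equation}
H^0_b=-\sum_{i=1}^N\Delta_i-U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad
\frac1{Ub^3}=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2e_b(k)} .
\end{equation}
Here $-\Delta$ is the lattice Laplacian, with dispersion $e_b(k)=2b^{-2}\sum_a(1-\cos bk_a)$, and BZ is the Brillouin zone. The trapped Hamiltonian $H_b$ is obtained by adding $\sum_i|x_i|^2$ and restricting all atoms to $|x|\le1/b$. Its model space has $M\le Cb^{-6}$ sites.

We regard a lattice wavefunction as a continuum function that is constant on the cells $x+[0,b)^3$. The resolvent $R(A)=(A+1)^{-1}$ and the propagator of a lattice operator $A$ are extended by zero on the orthogonal complement of these functions. We will show that, for any $\Nup$ and $\Ndown$ with $N=\Nup+\Ndown$, there is a self-adjoint $H\ge0$ such that
\begin{equation}\label{rate}
\|R(H_b)-R(H)\|\le\xi_b\equiv CN^{36}b^{1/450},\qquad b=1,\tfrac12,\tfrac14,\dots
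\end{equation}
This continuum limit is what we mean by the zero-range gas. The idea of the proof is that over a short imaginary time the atoms propagate as independent pairs and singles, unless three of them are close together. We first treat a pair and then show that triples are rare.

\ssec{Two-body problem}Let $h_b$ be $H_b^0$ for one atom of each species. At total momentum $P$ and relative momentum $k$ its resolvent is $r_b+|r_b\rangle\langle r_b|/\Pi_b(P)$, where
\begin{equation}
r_b=\frac1{e_b(P/2+k)+e_b(P/2-k)+1},\qquad
\Pi_b(P)=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\Big[\frac1{2e_b(k)}-r_b\Big].
\end{equation}
Writing $r_b$ as a Laplace integral and using the Cauchy--Schwarz inequality gives $\Pi_b(P)\ge\Pi_b(0)\ge c$ for $b\le1$. Positivity of $\Pi_b$ persists when the 1 in $r_b$ is replaced by any positive number, so $h_b\ge0$. With the dispersion $k^2$, the same formulas give the resolvent of the Bethe--Peierls Hamiltonian $h_0$ at infinite scattering length.

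To compare the two, set $\kappa=b^{-1/5}$ with $b$ small. The part of either resolvent in which some single-particle momentum exceeds $\kappa$ has norm at most $C\kappa^{-1/2}$, because $\int r_b^2\,d^3k\le C/\kappa$ over that region. In the remaining block $|r_b-r_0|\le Cb^2$. For $|P|\le2\kappa$, the integrands of $\Pi_b$ and $\Pi_0$ differ by at most $Cb^2$ when $|k|\le b^{-1/2}$. For larger $k$ each is bounded by $C\kappa^2/k^4$, since $|e_b(P/2+k)+e_b(P/2-k)-2e_b(k)|\le P^2/2$. Hence $|\Pi_b-\Pi_0|\le C\kappa^2b^{1/2}$. Finally, Fourier interpolation and interpolation by constants differ by $O(b\kappa)$ on this block. Altogether,
\begin{equation}\label{two}
\|R(h_b)-R(h_0)\|\le Cb^{1/10},\qquad
\|e^{-th_b}-e^{-th_0}\|\le C(b/\sqrt t)^{1/10}.
\end{equation}
The second bound follows from the first by a contour integral at $t=1$, and by scaling for other $t$. Both also hold for a single free atom.

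We will add potentials using the identity
\begin{equation}\label{pot}
R(A+V)-R(A'+V)=[1-R(A+V)V]\,[R(A)-R(A')]\,[1-VR(A'+V)],
\end{equation}
valid for $A,A'\ge0$ and bounded $V\ge0$ constant on the cells of the coarser lattice. For example, suppose $|v|+|\nabla v|\le\Lambda$ with $\Lambda\ge1$. Taking $V=2\Lambda-v(x_1)-v(x_2)$, whose discretization error is $O(\Lambda b)$, we find
\begin{equation}\label{transfer}
h_0\ge v(x_1)+v(x_2)\quad\Longrightarrow\quad h_b\ge v(x_1)+v(x_2)-C\Lambda^4b^{1/10}.
\end{equation}

We next construct potentials that satisfy this premise. Put $\psi=f/\rho$ with $\rho=|x_1-x_2|$. The quadratic form of $h_0$ is then $\int|\nabla f|^2\rho^{-2}$, with smooth compactly supported $f$ as a core~\cite{AHS}. Let $\phi(r)$ be a smooth radial function with bounded derivatives for which $\zeta(r)=-\phi'(r)/r$ is nonincreasing, and let $z_i=\zeta(|x_i|)x_i$. Expanding $\sum_i\int|\nabla_if+z_if|^2\rho^{-2}\ge0$ and integrating by parts gives
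\begin{equation}
h_0\ge\sum_{i=1,2}(\nabla_i\cdot z_i-|z_i|^2)-\frac{2(z_1-z_2)\cdot(x_1-x_2)}{\rho^2}.
\end{equation}
There is no boundary term at contact, since $z_1-z_2=O(\rho)$. The last numerator equals $(\zeta_1+\zeta_2)\rho^2+(\zeta_1-\zeta_2)(|x_1|^2-|x_2|^2)$, whose second term is nonpositive. Therefore
\begin{equation}\label{hardy}
h_0\ge v(x_1)+v(x_2),\qquad v=-\phi''-\phi'/r-\phi'^2 .
\end{equation}
Note that $v$ contains the \emph{two}-dimensional radial Laplacian.

\ssec{Reduction to two bodies}For any bounded real $v$,
\begin{equation}\label{reduce}
H_b^0-\sum_iv(x_i)\ge\frac N2\inf\operatorname{spec}\,[h_b-v(x_1)-v(x_2)].
\end{equation}
In particular $H^0_b\ge0$. Stability itself was established in Ref.~\cite{NM}, using spin-reflection positivity on the lattice. We give a direct proof of the form we need, in which the square root of the density matrix enters as in the M\"uller functional~\cite{Muller}.

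Let $\psi$ be normalized, with one-body density matrices $\gamma_\uparrow$ and $\gamma_\downarrow$. Fix $x$, let $\psi'$ be a unit vector along $a_{x\downarrow}a_{x\uparrow}\psi$, and define $\alpha_{yz}=\langle\psi',a_{z\downarrow}a_{y\uparrow}\psi\rangle$. An annihilation operator of a normalized orbital has norm 1, so $\alpha\alpha^\dagger\le\gamma_\uparrow$ and $\alpha^\dagger\alpha\le\bar\gamma_\downarrow$. The polar decomposition and operator monotonicity of the square root give
\begin{equation}
\langle\hat n_{x\uparrow}\hat n_{x\downarrow}\rangle=|\alpha_{xx}|^2\le|\alpha^\dagger|_{xx}|\alpha|_{xx}\le\tfrac12\sum_{s=\uparrow,\downarrow}[(\sqrt{\gamma_s})_{xx}]^2 .
\end{equation}
The expectation of the left side of (\ref{reduce}) is thus at least $\frac12\sum_s\langle\sqrt{\gamma_s},[h_b-v(x_1)-v(x_2)]\sqrt{\gamma_s}\rangle$. Here the kernel of $\sqrt{\gamma_s}$ is read as a two-body wavefunction, whose squared norm is $N_s$. This proves (\ref{reduce}).

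\ssec{Three-body clusters}We use exponential weights in the manner of Davies~\cite{Davies}. Let $\Phi_s(\bm r)$ be a symmetric function of the configuration $\bm r=(x_1,\dots,x_N)$, and let $\Psi_s=e^{\Phi_s}e^{-sH_b^0}\psi$. Conjugation by $e^{\Phi_s}$ affects only the hopping, and
\begin{equation}\label{weight}
\frac12\frac d{ds}\|\Psi_s\|^2\le\langle\Psi_s,(\partial_s\Phi_s+\Gamma-H_b^0)\Psi_s\rangle,\qquad
\Gamma(\bm r)=\frac1{b^2}\sum_{\bm r'}\{\cosh[\Phi_s(\bm r')-\Phi_s(\bm r)]-1\}.
\end{equation}
The sum runs over the $6N$ neighbors of $\bm r$. If $\Phi$ is independent of $s$ and changes by at most $b/\sqrt{Nt}\le1$ in one hop, then $\Gamma\le C/t$ and
\begin{equation}\label{local}
\|e^{\Phi}e^{-sH^0_b}e^{-\Phi}\|\le C,\qquad0\le s\le t.
\end{equation}
This also holds for any nonnegative Hamiltonian with the same hopping, including Dirichlet restrictions.

Fix a small length $\ell$ and suppose
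\begin{equation}\label{scales}
b=\ell^{30},\qquad N\le\ell^{-1/100}.
\end{equation}
Let $Q$ project on the union of those cells of $(b\mathbb Z^3)^N$ in which some atom has two others within distance $5\ell$. We claim that, for spacing $b$ and equally for $b/2$,
\begin{equation}\label{triple}
\|Qe^{-tH_b^0}\|\le C\ell^{29/20}t^{-3/4},\qquad0<t\le1 .
\end{equation}
This is trivial for $t<\ell^2$. For $t\ge\ell^2$, choose a center $y$ and set $\Phi_s=\sum_i\phi_s(|x_i-y|)$ with
\begin{equation}
e^{2\phi_s(r)}=1+\frac t{N\sigma}e^{-r^2/4\sigma},\qquad\sigma=\ell^2+t-s .
\end{equation}
This function solves the two-dimensional heat equation in $\sigma$, and $-\phi_s'/r$ decreases with $r$. Consequently $\partial_s\phi_s+\phi_s'^2$ is exactly the potential $v$ of (\ref{hardy}).

In the variable $x/\sqrt\sigma$, the first few derivatives of $\phi_s$ are bounded by $C|\ln\ell|^C$. We apply (\ref{transfer}) in that variable, followed by (\ref{reduce}), and expand $\Gamma$ in powers of $b$. The result is
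\begin{equation}
\partial_s\Phi_s+\Gamma-H_b^0\le CN|\ln\ell|^C\big[\ell^{-2}(b/\ell)^{1/10}+b\ell^{-3}\big]\le C .
\end{equation}
Initially $\Phi_0\le1/2$, so (\ref{weight}) gives $\|\Psi_t\|\le C\|\psi\|$. At $s=t$, every atom within $7\ell$ of $y$ contributes a factor at least $ct/(N\ell^2)$ to $e^{2\Phi_t}$, and every other atom a factor at least 1. If $Q_y$ projects on having three or more atoms in this ball, then
\begin{equation}
\|Q_ye^{-tH_b^0}\|\le Cq,\qquad q=(N\ell^2/t)^{3/2}.
\end{equation}

It remains to sum over the centers $y\in\ell\mathbb Z^3$, for which $Q\le\sum_yQ_y$. Let $d_y=\min_i|x_i-y|/\sqrt{Nt}$, and split $\psi$ into shells $m\le d_y<m+1$. Equation~(\ref{local}) with $\Phi=-d_y$ gives
\begin{equation}
\|Q_ye^{-tH_b^0}\psi\|\le C\sum_{m\ge0}\min(q,e^{-m})\,\|1_{d_y<m+1}\psi\| .
\end{equation}
A given configuration has $d_y<m+1$ for at most $CN[(m+1)\sqrt{Nt}/\ell]^3$ centers. Minkowski's inequality for the sum of squares over $y$ therefore yields
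\begin{equation}
\|Qe^{-tH_b^0}\|\le CN^{11/4}|\ln\ell|^{5/2}(\ell^2/t)^{3/4},
\end{equation}
which implies (\ref{triple}).

\ssec{Accuracy and convergence}We keep (\ref{scales}) and choose $\tau$ within a factor of 2 of $\ell^{5/2}$, with $1/\tau$ an integer. Let $\mathcal D=e^{-\tau H_b^0}-e^{-\tau H^0_{b/2}}$. We first show that
\begin{equation}\label{step}
\|\mathcal D(1-Q)\|\le C\ell^{57/20}.
\end{equation}

Outside $Q$ each atom has at most one neighbor within $5\ell$. If we divide $[\ell,2\ell)$ into $N$ equal intervals, at least one of them therefore contains no interatomic distance. Let $\Omega_k$ be the union of the cells outside $Q$ for which the $k$th interval is the first such interval. Subdivide it into sets $\Omega_{k,\mathcal P}$, where $\mathcal P$ lists the opposite-spin pairs whose distance lies below that interval. These pairs are disjoint.

In the distance $\max_i|x_i-x_i'|$, sets with the same $k$ and different $\mathcal P$ are at least $\ell/2N$ apart. Their neighborhoods of radius $d=\ell/5N$, taken as unions of cells, are thus disjoint and not connected by hopping. On the neighborhood of $\Omega_{k,\mathcal P}$ the Hamiltonian acts as $H_{\mathcal P}$, the operator for distinguishable atoms in which only the pairs in $\mathcal P$ interact.

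Both $H^0$ on antisymmetric functions and $H_{\mathcal P}$ on all functions are nonnegative. We may therefore compare each with its Dirichlet restriction to the neighborhood of $\Omega_k$ or $\Omega_{k,\mathcal P}$, respectively. Duhamel's formula involves only the hopping across the boundary, whose norm is at most $CN/b^2$. Apply (\ref{local}) with $\Phi$ equal to the distance from the initial set divided by $\sqrt{N\tau}$. For states starting in that set, the error is at most $CNb^{-2}e^{-cd/\sqrt{N\tau}}$, which is smaller than any power of $\ell$.

The Dirichlet restriction of $H^0$ acts as the direct sum of those of the $H_{\mathcal P}$. Up to the error just found, $\|\mathcal D1_{\Omega_k}\|$ is thus bounded by the largest difference between the two lattice versions of $e^{-\tau H_{\mathcal P}}$. These are tensor products of at most $N$ one- and two-body contractions, so by (\ref{two}) they differ by at most $CN(b/\sqrt\tau)^{1/10}$. Summing over $k$ proves (\ref{step}).

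Since $\mathcal D$ is self-adjoint, $\mathcal D=Q\mathcal DQ+O(\ell^{57/20})$. We insert this in
\begin{equation}
e^{-H_b^0}-e^{-H^0_{b/2}}=\sum_{j=0}^{1/\tau-1}e^{-j\tau H_b^0}\,\mathcal D\,e^{-[1-(j+1)\tau]H^0_{b/2}},
\end{equation}
where a propagator for zero time means the identity. Apply (\ref{triple}) on both sides of $\mathcal D$, or on one side in the two end terms. The sum is bounded by
\begin{equation}
C\big(\ell^{57/20}/\tau+\ell^{29/10}/\tau+\ell^{29/20}\big)\le C\ell^{1/3}.
\end{equation}
If $\ell$ is not small or $N>\ell^{-1/100}$, then $CN^{34}\ell^{1/3}$ exceeds the trivial bound. Hence $CN^{34}b^{1/90}$ is a bound for all $b$ and $N$. Scaling replaces $b$ by $b/\sqrt t$ at time $t$, and a Laplace transform gives
\begin{equation}\label{hom}
\|R(H_b^0)-R(H_{b/2}^0)\|\le CN^{34}b^{1/90}.
\end{equation}

We now add the trap. For a real symmetric cutoff function $\chi$, we use the lattice localization formula
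\begin{equation}\label{ims}
\langle\chi\psi,H_b^0\chi\psi\rangle\le\operatorname{Re}\langle\chi^2\psi,H_b^0\psi\rangle+\frac1{2b^2}\sum_{\bm r,\bm r'}[\chi(\bm r')-\chi(\bm r)]^2|\psi(\bm r)|^2,
\end{equation}
which also holds with any potential. Let $H_{b,r}=H_b^0+\sum_i\min(|x_i|^2,r^2)$ with $1\le r\le1/b$, so that $R(H_b)\le R(H_{b,r})$. Let $\chi$ fall linearly from 1 to 0 as $\max_i|x_i|$ goes from $r/2$ to $r$. For a unit vector $f$ and $\psi=R(H_{b,r})f$, positivity of $H^0_b$ implies $\|(1-\chi)\psi\|\le2/r$. Using $\chi\psi$ as a trial function in the variational formula for $\langle f,R(H_b)f\rangle$ gives
\begin{equation}
0\le\langle f,[R(H_{b,r})-R(H_b)]f\rangle\le\operatorname{Re}\langle f,(1-\chi)^2\psi\rangle+CN/r^2\le CN/r .
\end{equation}
Together with (\ref{pot}) and (\ref{hom}), this yields
\begin{equation}
\|R(H_b)-R(H_{b/2})\|\le C\big(N/r+N^{36}r^4b^{1/90}+Nrb\big).
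\end{equation}
Taking $r=b^{-1/450}$ and summing over successive halvings, we obtain a norm limit $R$ with the rate (\ref{rate}). If $\psi$ is smooth, antisymmetric and compactly supported away from contacts, Taylor expansion gives $R[\sum_i(-\nabla_i^2+|x_i|^2)+1]\psi=\psi$. Thus $R$ has dense range. Since $0\le R\le1$, it is the resolvent of a self-adjoint $H\ge0$. This proves (\ref{rate}).

\ssec{Observables}The rank of $R(H_{b'})$ is at most $(Cb'^{-6})^N$. Comparing with a spacing $b'$ for which $\xi_{b'}\simeq1/[4(E+1)]$ shows that $H$, and every $H_b$, has at most $[CN(E+1)]^{CN}$ eigenvalues below $E$. Placing the atoms in separate unit cubes bounds the ground-state energies by $CN^{5/3}$ once $b\le c/N$. It follows that the first three thermal moments of the energy are polynomially bounded in $N$ and $T$. It also follows that all but $\varepsilon$ of each Gibbs distribution lies below an energy $E_*$ polynomial in $N$, $T$ and $1/\varepsilon$.

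By (\ref{rate}), corresponding eigenvalues below $E_*$ differ by $O(\xi_bE_*^2)$. A polynomially small $b$ therefore gives $\ln Z$ to within $O(\varepsilon)$, where $Z$ is the canonical partition function.

The Gibbs states $\varrho$ and $\varrho_b$ converge as well. An eigenvector of $R(H)$ has all but $\xi_b$ of its weight on eigenvectors of $R(H_b)$ whose eigenvalues lie within $\sqrt{\xi_b}$ of its own. For polynomially small $b$ and energies below $E_*$, the associated Gibbs probabilities agree to relative accuracy $O(\varepsilon)$. Hence $\Tr\sqrt\varrho\sqrt{\varrho_b}\ge1-O(\varepsilon)$, and
\begin{equation}\label{state}
\|\varrho-\varrho_b\|_1\le2\|\sqrt\varrho-\sqrt{\varrho_b}\|_2=O(\sqrt\varepsilon).
\end{equation}
Finally, with $\beta=1/T$, the first two derivatives of $\ln Z$ in $\beta$ follow from finite differences with a polynomially small step, because the next derivatives are bounded by the energy moments. It therefore suffices to compute $\ln Z$ and the pair correlation matrix on a lattice of polynomial size.

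\ssec{Monte Carlo method}Let $\hat h$ be the one-body part of $H_b$ for one species, including a chemical potential term $-\mu\hat N$. With $L$ time slices and $\delta=\beta/L$, define
\begin{equation}
\mathcal T=(e^{-\delta\hat h/2})^{\otimes2}\prod_x(1+g\,\hat n_x\otimes\hat n_x)\,(e^{-\delta\hat h/2})^{\otimes2},\qquad g=e^{\delta U}-1 .
\end{equation}
Let $\mathcal E=\|\hat h\|+UM$, and take $L\ge4$ and $\delta\mathcal E\le c$. Then $g\le1$, $\mathcal T>0$ and $\|\mathcal T^{\pm1}\|\le C$. The operator $-\delta^{-1}\ln\mathcal T$ conserves both particle numbers and differs from $H_b-\mu(\Nup+\Ndown)$ by $O(\delta\mathcal E^2)$. A polynomial $L$ thus makes the error in $\ln Z$ and in the Gibbs state smaller than $\varepsilon$ in every sector. We write $\Xi=\Tr\mathcal T^L$, and $p_{nm}$ for the probability of $(\Nup,\Ndown)=(n,m)$ in the state $\mathcal T^L/\Xi$.

There are $K=LM$ interaction vertices. For a subset $S$ of them, let $Y_S$ be the single-species product of free propagators with $\hat n_x$ inserted at the vertices in $S$. Then
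\begin{equation}\label{expand}
\Tr[(O\otimes O')\mathcal T^L]=\sum_Sg^{|S|}\Tr(OY_S)\Tr(O'Y_S).
\end{equation}
More generally, give each vertex $k$ two labels, $k$ and $k'$. For a set $X$ of $K$ labels, place $\hat n$, $1$, $a$ or $a^\dagger$ at vertex $k$ according as $X$ contains only $k$, only $k'$, both or neither. Let $D_X$ be the trace of the resulting product, and let $W(X)$ be $D_X^2$ times a factor $g$ for each unprimed label. Sets with one label per vertex correspond to the subsets $S$. By Wick's theorem, $W(X)$ is a constant times the squared minor, on the columns $X$, of the $K\times2K$ matrix $[\sqrt g\,G^{\mathsf T}\,|\,1]$, where $G$ is the free Green's function between vertices~\cite{RTPZ,Yang26}.

We use the following theorem of Chen and Liu~\cite{CL}. Let $W$ and $W'$ be nonnegative weights on the subsets of a finite set, with generating polynomials that are log-concave on the positive orthant. Suppose that the weights can be evaluated and that one set of positive weight is known for each. Then $\sum_XW(X)W'(X^c)$ can be estimated to relative error $\varepsilon$, with probability at least $3/4$. The time is polynomial in the size of the set, $1/\varepsilon$, and the logarithm of a given bound on the ratios of nonzero weights.

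As in Ref.~\cite{Yang26}, this applies to $\sum_Sg^{|S|}|\det G[S,S]|^2$ for any complex matrix $G$. The generating polynomial of $W$ is the determinant of a positive definite matrix linear in the variables. The constraint of one label per vertex is a product of linear forms. Both are log-concave, and remain so when some vertices are forced into or out of $S$. Fixing the vertices one at a time therefore also samples $S$ to any polynomially small error in total variation~\cite{JVV}. Rounding the matrix entries to polynomially many bits has a negligible effect, and repetition makes the failure probability negligible.

Reweighting by a single determinant can have infinite variance~\cite{SZ}, so we sample a mixture. Let $\varphi$ run over the multiples of $2\pi/(2M+1)$, and let $O$ run over $1$ and all $a_x^\dagger a_y$. Define
\begin{equation}
w(S)=\sum_{\varphi,O}|\Tr(e^{i\varphi\hat N}OY_S)|^2 .
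\end{equation}
Since $\varphi\ne\pi$, the free trace with this phase is nonzero and Wick's theorem applies to each term. An inserted $a_x^\dagger a_y$ is one further vertex that is forced to be present. We can thus estimate $\sum_Sg^{|S|}w(S)$ and sample from its terms. By (\ref{expand}) this sum lies between $\Xi$ and $CM^3\Xi$.

The projector $P_n$ on $n$ particles is a Fourier average of $e^{i\varphi\hat N}$~\cite{Ormand}. The estimator
\begin{equation}\label{est}
\Tr(P_nOY_S)\Tr(P_mO'Y_S)/w(S)
\end{equation}
is therefore bounded by 1 in magnitude. Averaging it gives $p_{nm}$, and $p_{nm}$ times the canonical expectation of $O\otimes O'$, to additive accuracy $\varepsilon$ in a time polynomial in $K$ and $1/\varepsilon$. This is useful only if $p_{nm}$ is not too small.

\ssec{Particle-number projection}Let $p_<$ be the probability that $\Nup<n$. We prove that, at any temperature and coupling,
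\begin{equation}\label{valley}
\tfrac14\le p_<\le\tfrac34\quad\Longrightarrow\quad p_{nn}\ge cK^{-14}.
\end{equation}
The proof applies to any attractive Hubbard model with real hopping. Its idea is that a nearly empty sector would be a bottleneck for the sampling, and there is none.

The absence of bottlenecks is expressed by a Poincar\'e inequality of Chen and Liu~\cite{CL}, in the form used in Ref.~\cite{RTPZ}. We include its short proof. Let $f$ be a real function on the sets $X$ with $W(X)>0$. For a set $J$ of $K-1$ labels, let $f_J$ be the $W$-weighted mean of $f$ over $X\supset J$, and put
\begin{equation}
\mathcal V_J=\sum_{X\supset J}W(X)[f(X)-f_J]^2 .
\end{equation}
Fix $0<\lambda<1$. For any set of labels, let $\nu$ be $\lambda$ raised to the number of vertices with both labels in the set. With $f_u=f(X)-f_{X-u}$, the operator
\begin{equation}
(\mathcal Lf)(X)=\sum_{u\in X}\frac{\nu(X-u)}{\nu(X)}f_u
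\end{equation}
is self-adjoint for the weight $W\nu$ and has quadratic form $\sum_J\nu(J)\mathcal V_J$. Its kernel consists of the constants, since any two column bases are connected by single exchanges. Expanding the square gives
\begin{equation}\label{bochner}
\|\mathcal Lf\|^2\ge\langle f,\mathcal Lf\rangle+\sum_XW(X)\sum_{u\ne v\in X}\nu(X-u-v)f_uf_v .
\end{equation}
The omitted terms are $W\nu\,(\lambda^{-2}-\lambda^{-1})(f_k+f_{k'})^2\ge0$, one for each doubly labeled vertex.

Group the last sum by $I=X-u-v$. The matrix $W_{uv}=W(I+u+v)$ has the form $|z_u|^2|z_v|^2-(z_u\cdot z_v)^2$ with $z_u\in\mathbb R^2$, so it has at most one positive eigenvalue. Write $f_{uv}=f(I+u+v)$ and $m_u=f_{I+u}$, and shift $f$ so that $\sum W_{uv}f_{uv}=0$. The contribution of $I$ is $\nu(I)$ times
\begin{equation}
\sum W_{uv}(f_{uv}-m_u)(f_{uv}-m_v)=\sum W_{uv}(f_{uv}-m_u-m_v)^2-\sum W_{uv}m_um_v .
\end{equation}
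The vector $m$ is $W$-orthogonal to the constant vector, on which $W$ is positive unless it vanishes altogether. Hence $\sum W_{uv}m_um_v\le0$, and $\mathcal L^2\ge\mathcal L$. The gap of $\mathcal L$ is therefore at least 1. Letting $\lambda\to0$, we obtain
\begin{equation}\label{poincare}
\operatorname{Var}f\le\Xi^{-1}{\sum_J}'\mathcal V_J .
\end{equation}
The variance refers to the distribution $g^{|S|}(\Tr Y_S)^2/\Xi$. The primed sum is over sets $J$ with no label at one vertex $j$ and one label at each other vertex. Such a $J$ is specified by $j$ and a subset $S\not\ni j$. The sets $X\supset J$ are $S$, $S\cup\{j\}$, and those with $a^\dagger$ at $j$ and $a$ at one other vertex.

We now choose a test function that detects the particle number. Let $P_<=\sum_{m<n}P_m$, and let $A_X$ be the trace $D_X$ with $P_<$ inserted. If $X$ contains an unpaired $a^\dagger$, we insert $P_<$ immediately to its right. Define $f(X)$ as $A_X/D_X$ truncated to the interval $[-\Lambda,\Lambda]$, and as zero if $D_X=0$. Writing $\mathcal V_J$ as a sum over pairs and using $|f(X)-f(X')|\le2\Lambda$ gives
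\begin{equation}\label{wedge}
\mathcal V_J\le\Lambda g^{|S|}\sum_{X,X'\supset J}|D_XA_{X'}-A_XD_{X'}| .
\end{equation}

The differences in (\ref{wedge}) are controlled by the sector $n$ alone. Suppose first that $Y$ is a scalar multiple of the many-particle propagator of an invertible one-body matrix $B$. Set $D=\Tr Y$, $A=\Tr P_<Y$ and
\begin{equation}
\mathsf D_{xy}=\Tr(Ya_xa_y^\dagger),\qquad\mathsf A_{xy}=\Tr(P_<Ya_xa_y^\dagger),\qquad\eta_{xy}=\Tr(P_nYa_y^\dagger a_x).
\end{equation}
The relation $a_xY=\sum_zB_{xz}Ya_z$ and cyclicity of the trace give $(1+B)\mathsf D=D\,1$ and $(1+B)\mathsf A=A\,1+\eta$. Therefore
\begin{equation}\label{cd}
D\mathsf A-A\mathsf D=\mathsf D\eta .
\end{equation}
For row vectors $v$ and $v'$, with $a(v)=\sum_xv_xa_x$, Eq.~(\ref{cd}) and Wick's theorem imply
\begin{align}
D(v\mathsf A)_y-A(v\mathsf D)_y&=\sum_x\Tr[Ya(v)a_x^\dagger]\,\eta_{xy},\label{w1}\\
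(v\mathsf D)_y(v'\mathsf A)_y-(v'\mathsf D)_y(v\mathsf A)_y&=\sum_x\Tr[Ya(v)a(v')a_x^\dagger a_y^\dagger]\,\eta_{xy}.\label{w2}
\end{align}

Take $Y$ to be $Y_S$, cyclically rotated so that vertex $j$ is at its right end, and let $y$ be the site of $j$. An annihilator at another vertex can be viewed as inserted to the left of the factor $1$ or $\hat n$ already there, since $a\hat n=a$. Moving it to the right end turns it into some $a(v)$. The pairs $(D_X,A_X)$ for $X\supset J$ are then
\begin{equation}
(D,A),\qquad(D-\mathsf D_{yy},\,A-\mathsf A_{yy}),\qquad\big((v\mathsf D)_y,(v\mathsf A)_y\big).
\end{equation}
By (\ref{w1}) and (\ref{w2}), each difference in (\ref{wedge}) is a sum of at most $2M$ terms $\pm\Theta\,\eta_{xy}$. Here $\Theta$ is the trace of $Y_S$ with at most four fermion operators inserted, at positions independent of $S$. The factors $\hat n$ are not invertible, but $\hat n+s$ has the assumed form for $s>0$, and these identities survive the limit $s\to0$.

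The sum $\sum_{S\not\ni j}g^{|S|}\Theta^2$ is the trace of $\mathcal T^L$ with at most three slices replaced by operators of bounded norm. H\"older's inequality for traces and $\|\mathcal T^{-1}\|\le C$ bound it by $C\Xi$. The insertion in $\eta$ conserves particle number, so the same argument within the sector $(n,n)$ gives $\sum_{S\not\ni j}g^{|S|}\eta_{xy}^2\le C\Xi p_{nn}$. The Cauchy--Schwarz inequality, (\ref{wedge}) and (\ref{poincare}) now yield
\begin{equation}\label{var}
\operatorname{Var}f\le C\Lambda K^4\sqrt{p_{nn}} .
\end{equation}

It remains to relate $f$ to the fluctuations of $\Nup$. Now take $Y=Y_S$, and let $D'=\Tr\hat NY$ and $A'=\Tr\hat NP_<Y$. Write $[\,\cdot\,]=\Xi^{-1}\sum_Sg^{|S|}(\cdot)$. By (\ref{expand}), $[A^2]\le1$, both $[A'^2]$ and $[D'^2]$ are at most $M^2$, and $[AD]=p_<$. Moreover $[A'D]-p_<[D'D]$ is the covariance of $\Nup$ with the indicator of $\Nup<n$. Since $\Nup$ is an integer, this covariance has magnitude at least $p_<(1-p_<)$. The trace of (\ref{cd}) is $AD'-A'D=\sum_{xy}\mathsf D_{yx}\eta_{xy}$, so as above
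\begin{equation}
\big[\,|AD'-A'D|\,\big]\le CM^2\sqrt{p_{nn}} .
\end{equation}
Either $fD=A$, or else $|D|\le|A|/\Lambda$ and $|fD-A|\le|A|$. Hence the mean $\bar f=[fD^2]$ satisfies $|\bar f-p_<|\le1/\Lambda$, and
\begin{equation}
|A'D-fDD'|\le2|AD'-A'D|+|AA'|/\Lambda .
\end{equation}
Also $|[(f-\bar f)DD']|\le M\sqrt{\operatorname{Var}f}$. Combining these estimates,
\begin{equation}
p_<(1-p_<)\le M\sqrt{\operatorname{Var}f}+CM^2\sqrt{p_{nn}}+2M/\Lambda .
\end{equation}
With $\Lambda=32M$, $M\le K$ and (\ref{var}), this gives $1/8\le CK^{7/2}p_{nn}^{1/4}$, which is (\ref{valley}).

A suitable $\mu$ is found by bisection, using estimates of $p_<$ accurate to $0.05$ and stopping when the estimate lies in $[0.4,0.6]$. Indeed, $p_<$ passes from nearly 1 to nearly 0 over a polynomially large range of $\mu$, and $|dp_</d\mu|\le2\beta M$. We choose $L$ large enough for this whole range. By (\ref{valley}), the estimator (\ref{est}) then gives
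\begin{equation}\label{canon}
Z(n,n)=e^{-2\beta\mu n}\,\Xi\,p_{nn}
\end{equation}
to relative accuracy $\varepsilon$ in polynomial time. This determines the free energy and, by a finite difference, $E(n,n)$.

\ssec{Pairing gap}The gap also requires the unbalanced sector $(n,n-1)$. We bound its weight by inserting an atom into a small cavity.

The ball $|x|\le N^{1/6}$ contains $2N$ disjoint balls of radius $\rho=cN^{-1/6}$. In the Gibbs state of the sector $(n-1,n-1)$, one of them holds at most half an atom on average. Let $\chi$ be a product of one-body cutoffs that vanish within $\rho/2$ of its center and equal 1 beyond $3\rho/4$. Let $u$ be a normalized orbital supported within $\rho/4$ of the center, with energy at most $CN^{1/3}$. We assume $b\ll\rho$.

The map $\psi\mapsto a_\uparrow^\dagger(u)\chi\psi$ is a contraction. It sends an eigenstate $\psi_k$ to a vector of squared norm $q_k=\|\chi\psi_k\|^2$ and unnormalized energy at most $q_kE_k+\delta_k$. The thermal average of $q_k$ satisfies $\bar q\ge1/2$. By (\ref{ims}), we may take $\delta_k\ge0$ with thermal average $\bar\delta\le CN^{1/3}$. Two applications of Jensen's inequality give
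\begin{equation}
Z(n,n-1)\ge\sum_kq_ke^{-\beta(E_k+\delta_k/q_k)}\ge\bar q\,e^{-\beta\bar\delta/\bar q}Z(n-1,n-1)\ge\tfrac12e^{-CT_F/T}Z(n-1,n-1).
\end{equation}

Now choose $\mu$ so that (\ref{valley}) applies to $n-1$. The vacuum then has probability at most $3/4$, so $\Xi\ge4/3$. Positivity of $H_b$ gives $\Xi-1\le2[(1+e^{\beta\mu})^{2M}-1]$, where the factor 2 allows for the time discretization. Hence $e^{\beta\mu}\ge c/M$, and
\begin{equation}
p_{n,n-1}\ge cK^{-15}e^{-CT_F/T}.
\end{equation}
Running (\ref{est}) to a correspondingly smaller additive error gives $\ln Z(n,n-1)$, and a finite difference gives $E(n,n-1)$. This yields $\Gap$ at the stated cost.

\ssec{Condensate fraction}On the lattice, the entries $\langle a^\dagger_{x\uparrow}a^\dagger_{x'\downarrow}a_{y'\downarrow}a_{y\uparrow}\rangle$ of the pair correlation matrix are expectations of $O\otimes O'$. By (\ref{est}) and (\ref{valley}), we can find all of them to accuracy $\varepsilon/M^2$ in polynomial time. Since the matrix has dimension $M^2$, this determines its largest eigenvalue to within $\varepsilon$. The matrix is $n^2$ times a partial trace of the Gibbs state, so its largest eigenvalue differs from the continuum value by at most $n^2\|\varrho-\varrho_b\|_1$. Equation~(\ref{state}) makes this as small as required for polynomially small $b$.

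\ssec{Heat capacity}The heat capacity is $\beta^2\partial_\beta^2\ln Z(n,n)$. A central difference with step $s\le\beta/2$, using values of $\ln Z$ accurate to $s^3$, has an error at most $s$ times a polynomial in $N$, $T$ and $1/T$. Three evaluations of (\ref{canon}) with polynomially small $s$ therefore suffice. This completes the proof of the main result.

\medskip
In conclusion, the pairing gap, condensate fraction and heat capacity of the trapped unitary Fermi gas can be computed with guaranteed error, at exactly fixed particle number and in the zero-range limit, at a cost polynomial in $N$ for any fixed $T/T_F$. The two main ingredients are the cutoff bound (\ref{rate}) and the bound (\ref{valley}) on the weight of a canonical sector. The latter also gives a polynomial-time algorithm for the balanced canonical partition function of the attractive Hubbard model with real hopping on any graph.

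Our exponents are far from optimal. The true lattice error in the energy is expected to be linear in $b$~\cite{WC}, and the algorithm as analyzed is not competitive with existing codes. We have not decided whether a pseudogap exists, or whether the factor $e^{CT_F/T}$ in the cost of $\Gap$ can be removed.

\end{document}
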